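\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\TT{\mathbb{T}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\let\eps=\varepsilon
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal error term in the Poisson law]{The optimal error term in the Poisson law for nonuniformly hyperbolic systems with polynomial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the visits to a ball $B(x,r)$ for hyperbolic systems with a Gibbs-Markov-Young tower whose return time has tail $O(n^{-\zeta})$, $\zeta>1$. For almost every $x$, the error in the Poisson approximation is $O(|\log r|^{1-\zeta}(\log|\log r|)^{1+\eps})$ in total variation. No condition on the measure of coronas or on the dimension is needed. This bound is optimal up to $\eps$: we construct diffeomorphisms for which, at almost every $x$, the error is at least of order $|\log r|^{1-\zeta}$ for all small $r$, and at least of order $|\log r|^{1-\zeta}\log|\log r|$ along a sequence. In particular a polynomial tail, of any order, does not imply an error which is a power of $r$.
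\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The visits of a chaotic orbit to a small set should behave like rare independent events, so their number should be nearly Poisson distributed. Once such a limit law is known, one wants to know the size of the error, and how it grows when the hyperbolicity gets weaker.

We answer this question for the systems $(\M,f,\mu)$ of Alves, Pinheiro and Azevedo \cite{AP,AA}. They have a Young tower whose return time has tail $O(n^{-\zeta})$, with $\zeta>1$, and whose stable and unstable discs shrink like $n^{-\alpha}$. For $t>0$, let
\[
N(x,r)(y)=\#\Big\{0\le j\le \frac{t}{\mu(B(x,r))}\colon f^jy\in B(x,r)\Big\}.
\]
P\`ene and Saussol \cite{PS} proved that, for $\mu$-a.e.\ $x$, $N(x,r)$ converges in law to a Poisson variable as $r\to0$. They assume that $\alpha\dim_H\mu>1$ and that thin coronas around $x$ have small relative measure, and they give no rate. We show that, without these two assumptions, the error is at most of order $|\log r|^{1-\zeta}$, up to an iterated logarithm. We also show that nothing better is true in this class, even for diffeomorphisms.

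Error terms have been obtained in several works. Chazottes and Collet \cite{CC} found a power of $r$ for exponential tails and one-dimensional unstable manifolds. The result closest to ours is due to Haydn and Wasilewska \cite{HW}. For $C^2$ diffeomorphisms with $\zeta>9$, under regularity conditions on $\mu$, they obtain $|\log r|^{-\kappa}$ with $\kappa<(\zeta-4)/2$, for centres outside a small set depending on $r$ (we quote the exponents of the arXiv version; see also \cite{HY}). Su and Bunimovich \cite{SB} obtain a power of $r$ for every $\zeta>1$. They require $\alpha$ to be large enough, and they need a well behaved \emph{first} return map to a set with interior. Their result applies to the intermittent solenoid and to billiards, and it is stronger than our bound when it applies. Our example shows that some such additional structure is necessary for a power rate. For related limit laws without rate see \cite{FHN,PS2,BuS}.

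For the upper bound, we discard the points of the tower whose hyperbolicity is not yet visible after a time $c|\log r|$. Their measure is of order $|\log r|^{1-\zeta}$. On the remaining set, coronas and short returns only cost a power of $r$.

The lower bound comes from the discarded points. When the return time is not a first return time, the high levels of the tower can be spread over the whole attractor. We build a solenoid in which, with probability about $a^{-\zeta-1}$, an orbit follows twice in a row the same typical piece of trajectory, of length proportional to $a$. If $a$ is larger than a multiple of $|\log r|$, the visits to $B(x,r)$ made during this time come in pairs. The example is of class $C^q$ for any prescribed finite $q$. We do not construct a $C^\infty$ one.

\section{Assumptions}\label{sec:ass}

Let $\M$ be a compact Riemannian manifold, possibly with boundary, and let $f\colon\M\to\M$ be injective and measurable. Balls are taken for the Riemannian distance. The letters $C,c$ denote positive constants which may change from line to line, and $u\approx v$ means $cv\le u\le Cv$.

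Let $\Gamma^u$ and $\Gamma^s$ be continuous families, indexed by compact sets, of disjoint closed $C^1$ discs of dimensions $d_u\ge1$ and $\dim\M-d_u$. Each $\gamma^u\in\Gamma^u$ meets each $\gamma^s\in\Gamma^s$ transversally at one point, and $\Lambda$ is the set of these points. We assume the usual properties \cite{AA,PS,SB}, for some $\alpha>0$ and $\beta\in(0,1)$.
\begin{itemize}
\item[(P1)] On unstable discs $\Lambda$ has positive volume and is, up to a null set, a disjoint union of sets $\Lambda_i$, each of which is the trace of a subfamily of $\Gamma^s$. For some $R_i\ge1$, the set $f^{R_i}\Lambda_i$ is the trace of a subfamily of $\Gamma^u$. For $x\in\Lambda_i$ we have $f^{R_i}\gamma^s(x)\subset\gamma^s(f^{R_i}x)$ and $f^{R_i}\gamma^u(x)\supset\gamma^u(f^{R_i}x)$.
\item[(P2)] $\diam f^n\gamma^s\le Cn^{-\alpha}$ for $\gamma^s\in\Gamma^s$.
\item[(P3)] $\diam f^{-n}\gamma^u\le Cn^{-\alpha}$ for $\gamma^u\in\Gamma^u$.
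\end{itemize}
Set $R=R_i$ on $\Lambda_i$, and let $s(\cdot,\cdot)$ be the separation time of $f^R$.
\begin{itemize}
\item[(P4)] The unstable Jacobian $J$ of $f^R$ satisfies $\log (J(x)/J(y))\le C\beta^{s(f^Rx,f^Ry)}$ for $x,y\in\gamma^u\cap\Lambda_i$.
\item[(P5)] The stable holonomy $\Theta$ between two unstable discs is absolutely continuous. Its Jacobian $U=\prod_{i\ge0}\frac{\det Df_u\circ f^i}{\det Df_u\circ f^i\circ\Theta}$ satisfies $|\log U|\le C$ and $\log(U(x)/U(y))\le C\beta^{s(x,y)}$.
\end{itemize}
We also assume that
\begin{equation}\label{tail}
\gcd(R_i)=1\quad\text{and}\quad \Leb_{\gamma^u}(R>n)\le Cn^{-\zeta}\ \text{ for some }\zeta>1.
\end{equation}

We use the standard construction of the SRB measure \cite{Y98,Y99,AP,AA} in symbolic form. Let $\sigma$ be the shift on two-sided sequences $\omega$ of indices $i$. We call $\omega^-=(\omega_j)_{j<0}$ the past and $\omega^+=(\omega_j)_{j\ge0}$ the future. There are an ergodic invariant probability $P$ and a map $\pi_0$, defined a.e., such that $\pi_0\omega\in\Lambda_{\omega_0}$, $f^R\circ\pi_0=\pi_0\circ\sigma$, and the following hold.
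\begin{itemize}
\item[(G1)] Given the past, the law of the future has a density with respect to its marginal law. The logarithm of this density is bounded and Lipschitz for the metric $\beta^{s}$, uniformly in the past. In particular $P$ is comparable to the product of the laws of $\omega^-$ and $\omega^+$.
\item[(G2)] The point $\pi_0\omega$ is the intersection of two discs $\gamma^u(\omega^-)$ and $\gamma^s(\omega^+)$. Given the past, its law is at most $C\Leb_{\gamma^u(\omega^-)}$.
\end{itemize}
For a word $w$, let $R(w)$ be the sum of the return times of its symbols. The tower is $\Delta=\{(\omega,\ell)\colon0\le\ell<R(\omega_0)\}$. The map $F$ raises the level $\ell$ by one, and sends the top of a column to $(\sigma\omega,0)$. It preserves the probability $\nu$ which is proportional to $P$ times the counting measure. With $\pi(\omega,\ell)=f^\ell\pi_0\omega$ we have $\pi\circ F=f\circ\pi$ and $\mu=\pi_*\nu$.

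Our main case is that of a $C^{1+\eta}$ diffeomorphism for which $\mu$, as in \cite{PS}, has no zero Lyapunov exponent. \emph{In this case nothing more is assumed.} To allow singularities as well, we isolate the two consequences that we use (see the Appendix).

For a word $w$, consider the Lipschitz constants of $f^{R(w)}$ on the stable discs whose future begins with $w$, and of $f^{-R(w)}$ on the unstable discs whose past ends with $w$, for the intrinsic metrics. Let $\lambda(w)$ be their supremum, so that $\lambda(ww')\le\lambda(w)\lambda(w')$.
\begin{itemize}
\item[(S)] There are $\eta\in(0,1]$ and $0\le\Psi\in L^1(\mu)$ such that, for a.e.\ $x$, the ball $B(x,e^{-\Psi(x)})$ avoids $\partial\M$ and $f$ is a $C^{1+\eta}$ diffeomorphism from it onto its image. On this ball $\|Df\|$, $\|(Df)^{-1}\|$ and the H\"older constant of $Df$ are at most $e^{\Psi(x)}$.
\item[(H)] $\log\lambda(i)\le CR_i$, and $\int\log\lambda(\omega_0\cdots\omega_{j-1})\,dP<0$ for some $j$.
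\end{itemize}
Condition (S) allows singularities of Katok--Strelcyn type \cite{KS}. Condition (H) holds in particular when $f^R$ is uniformly hyperbolic along the discs.

\section{Speed of convergence for the number of entrances to balls}

Fix $t>0$, and write $B=B(x,r)$ and $N=\lfloor t/\mu(B)\rfloor+1$. Let $\hat X_0,\hat X_1,\dots$ be independent Bernoulli variables of mean $\mu(B)$. We measure the error both for the number of visits and for the whole sequence of visits:
\[
\E(x,r)=d_{TV}\big(N(x,r),\mathrm{Poisson}(t)\big)+d_{TV}\big((\mathbf 1_B\circ f^j)_{0\le j<N},(\hat X_j)_{0\le j<N}\big).
\]

\begin{theorem}\label{thm:up}
Under the assumptions of Section~\ref{sec:ass}, for $\mu$-a.e.\ $x$ and all $t,\eps>0$,
\[
\E(x,r)=O\big(|\log r|^{1-\zeta}(\log|\log r|)^{1+\eps}\big)\quad\text{as }r\to0.
\]
In probability, the iterated logarithm is not needed:
\[
\lim_{s\to\infty}\limsup_{r\to0}\mu\big\{x\colon\E(x,r)>s|\log r|^{1-\zeta}\big\}=0.
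\]
\end{theorem}

\begin{theorem}\label{thm:low}
Let $\zeta>1$ and let $q\ge2$ be an integer. There is a $C^q$ diffeomorphism $f$ from $\M=\TT^1\times\DD\times[-1,1]$ onto a subset of its interior which satisfies the assumptions of Section~\ref{sec:ass}, with this $\zeta$ and with $\alpha=\zeta+1$, and has the following property. For $\mu$-a.e.\ $x$ and every $t>0$,
\[
\liminf_{r\to0}\frac{\mu(N(x,r)=0)-e^{-t}}{|\log r|^{1-\zeta}}>0
\quad\text{and}\quad
\limsup_{r\to0}\frac{\mu(N(x,r)=0)-e^{-t}}{|\log r|^{1-\zeta}\log|\log r|}>0.
\]
\end{theorem}

Here $\TT^1=\mathbb R/\mathbb Z$ and $\DD$ is the closed unit disc of $\mathbb C$. In this example $\alpha\dim_H\mu>2$, and coronas of width $r^2$ are negligible by Proposition~\ref{pro:corona}. So the two additional assumptions of \cite{PS} hold too, and they cannot improve the rate. Theorem~\ref{thm:low} is proved in Section~\ref{sec:ex}.

\subsection{A Poisson approximation on the tower}

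Let $b$ be an integer and let $\chi>0$; both are fixed in Lemma~\ref{lem:Z}. A \emph{$k$-cylinder} is a subset of $\Delta$ obtained by prescribing the level and the word $w=\omega_{-k}\cdots\omega_{k-1}$, subject to $R(w)\le2bk$.

\begin{proposition}\label{pro:tower}
Let $A$ be a union of $k$-cylinders and let $p\ge8bk$. Put
\[
A_p=A\cap\bigcup_{1\le j<p}F^{-j}A,\qquad \mathcal R=\nu(A)\big(p\,\nu(A)+p^{1-\zeta}\big).
\]
\begin{itemize}
\item[(i)] The total variation distance between $(\mathbf 1_A\circ F^j)_{0\le j<N}$ and an independent sequence with the same marginals is at most $2N\nu(A_p)+CN\mathcal R$.
\item[(ii)] If $E\subset A_p$ is a union of $k$-cylinders, then
\[
\nu\Big(\bigcap_{0\le j<N}F^{-j}A^c\Big)\ge\big(1-\nu(A)+\nu(E)\big)^N-CN\mathcal R.
\]
\end{itemize}
\end{proposition}

The proof, given in Section~\ref{sec:tower}, only uses (G1) and \eqref{tail}.

\subsection{Good words and regular centres}\label{sec:good}

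A word $w$ of length $j$ is \emph{good} if $R(w)\le bj$ and $\lambda(w)\le e^{-\chi j}$. Let $Z(\omega)$ be the least $L\ge1$ such that $\omega_0\cdots\omega_{j-1}$ and $\omega_{-j}\cdots\omega_{-1}$ are good for all $j\ge L$. Lemma~\ref{lem:Z} gives $\nu(Z>L)\le CL^{1-\zeta}$.

As in \cite{CC,HW}, we pass from global to local bounds with the Besicovitch covering theorem. It gives $r_0>0$ such that every finite measure $\mu'$ on $\M$ satisfies
\begin{equation}\label{weak}
\mu\Big\{x\colon\sup_{r<r_0}\frac{\mu'(B(x,r))}{\mu(B(x,r))}>s\Big\}\le\frac{C\mu'(\M)}s .
\end{equation}
Let $D_L(x)$ be this supremum for $\mu'=\pi_*(\nu|_{\{Z>L\}})$. It is nonincreasing in $L$. By \eqref{weak}, and by the Borel--Cantelli lemma along $L=2^j$,
\begin{equation}\label{DL}
\mu(D_L>sL^{1-\zeta})\le C/s,\qquad D_L(x)=O\big(L^{1-\zeta}(\log L)^{1+\eps}\big)\ \text{ a.e.}
\end{equation}

From now on $n=\lceil|\log r|\rceil$. For a.e.\ $x$ and small $r$ we have (compare \cite{BaS})
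\begin{equation}\label{doubling}
\mu(B(x,3r))\le n^2\mu(B(x,r)),\qquad\mu(B(x,r))\ge r^{\dim\M+1}.
\end{equation}
Indeed, the integral of $1/\mu(B(\cdot,\rho))$ over a ball of radius $\rho/2$ is at most $1$. Hence $\int\frac{\mu(B(x,9\rho))}{\mu(B(x,\rho))}d\mu\le C$ and $\int\frac{d\mu}{\mu(B(x,\rho))}\le C\rho^{-\dim\M}$. It remains to apply Borel--Cantelli with $\rho=e^{-n}$.

By the ergodic theorem, $\sum_{|j|\le i}\Psi(f^jx)=O(i)$ a.e. So (S) and the chain rule give an increasing sequence of sets $\M_K$, whose union has full measure, with the following property.
\begin{itemize}
\item[(R)] If $x\in\M_K$, $i\ge1$ and $|j|\le i$, then $f^j$ is a $C^{1+\eta}$ diffeomorphism from $B(x,e^{-Ki})$ onto a set containing $B(f^jx,e^{-2Ki})$. The Lipschitz constants of this map and of its inverse, and the H\"older constant of its differential, are at most $e^{Ki}$.
\end{itemize}
Given $K$, we take a small $\theta=\theta(K)>0$ and set
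\[
m=\lfloor\theta n\rfloor,\quad L=\lfloor\theta^2n\rfloor,\quad H=e^{KbL},\quad k=n^3,\quad p=n^4 .
\]
The smallness of $\theta$ is used finitely many times, to make quantities of the form $H^{C}e^{-cm}$ or $e^{Cm}r^{c}$ exponentially small in $n$. Property (R) with $i=bL$ has the following consequence, for $x\in\M_K$, $\ell\le bL$ and large $n$.
\begin{itemize}
\item[(R$'$)] If $\diam S\le H^{-2}/2$ and $f^\ell S$ meets $B(x,e^{2-n})$, then $f^\ell$ is $C^1$ and $H$-bi-Lipschitz on a neighbourhood of $S$.
\end{itemize}

Let $G_n\subset\Delta$ be the set where $\omega_0\cdots\omega_{j-1}$ and $\omega_{-j}\cdots\omega_{-1}$ are good for $L\le j\le k$. It is a union of $k$-cylinders, it contains $\{Z\le L\}$, and its points have level less than $bL$.

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Let $x$ be a typical point of $\M_K$ and let $r$ be small. Let $A$ be the union of the $k$-cylinders of $G_n$ which meet $\pi^{-1}B$.

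Take $\omega,\omega'$ in such a cylinder. The point $\gamma^u(\omega^-)\cap\gamma^s(\omega'^+)$ is within $C\lambda(\omega_0\cdots\omega_{k-1})$ of $\pi_0\omega$, and within $C\lambda(\omega_{-k}\cdots\omega_{-1})$ of $\pi_0\omega'$. By (R$'$), the image of the cylinder under $\pi$ has diameter at most $CHe^{-\chi k}<r^2$. Thus
\[
G_n\cap\pi^{-1}B\subset A\subset G_n\cap\pi^{-1}B(x,r+r^2).
\]
Propositions~\ref{pro:corona} and~\ref{pro:short} give $\mu(B)\le\sqrt r$ and
\[
\nu(A\,\triangle\,\pi^{-1}B)\le(D_L(x)+r^c)\mu(B),\qquad\nu(A_p)\le r^c\mu(B).
\]
Replacing $\pi^{-1}B$ by $A$, in the dynamical sequence and in the independent one, costs at most $2N\nu(A\triangle\pi^{-1}B)$ in total variation. The law of $\sum_{j<N}\hat X_j$ is within $O(\mu(B))$ of $\mathrm{Poisson}(t)$. So Proposition~\ref{pro:tower}(i) yields
\[
\E(x,r)\le C_t\big(D_L(x)+n^{4(1-\zeta)}\big)
\]
for all $r$ below a threshold depending on $x$. Since $L\sim\theta^2|\log r|$ and $\mu(\M_K)\to1$, both assertions follow from \eqref{DL}.
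\end{proof}

\section{Correlations and large deviations on towers}\label{sec:tower}

We use Young's theorem \cite[Theorem~2]{Y99} in the following form. Start the tower at level $0$, with a law of $\omega^+$ whose density is Lipschitz and bounded below. Then, under \eqref{tail}, the law of $(\omega^+,\ell)$ at time $j$ is within $Cj^{1-\zeta}$ of the invariant one in total variation. The constant is uniform on bounded sets of Lipschitz densities, for instance by the uniform boundedness principle.

\begin{lemma}\label{lem:cor}
Let $A,A'$ be unions of $k$-cylinders and let $p\ge8bk$. If $\Phi$ is a function of $(\mathbf 1_A\circ F^j)_{j\ge p}$ with $|\Phi|\le1$, then $|\Cov_\nu(\mathbf 1_{A'},\Phi)|\le Cp^{1-\zeta}\nu(A')$.
\end{lemma}

\begin{proof}
Suppose that $F^j(\omega,\ell)=(\sigma^i\omega,\ell')\in A$ with $i<k$. Then $j<R(\omega_0\cdots\omega_i)\le2bk$. So for $j\ge2bk$ the function $\mathbf 1_A\circ F^j$ only depends on $(\omega^+,\ell)$. Hence $\Phi=\Phi_0\circ F^{p-2bk}$, where $\Phi_0$ is a function of $(\omega^+,\ell)$.

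Condition $\nu$ on one cylinder of $A'$. At time $R(\omega_0\cdots\omega_{k-1})-\ell\le2bk$ the point is at level $0$, and by (G1) its future has a uniformly Lipschitz density. At least $p/2$ steps remain before time $p-2bk$. Apply Young's theorem and sum over the cylinders.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tower}]
(i) This is the replacement method of \cite{CC}, in the form of \cite[Lemma~3.1]{SB}. Let $X_j=\mathbf 1_A\circ F^j$ and let $h\colon\{0,1\}^N\to[0,1]$. Replace $X_0,X_1,\dots$ one after the other by independent copies. Step $j$ changes $\EE h$ by $\Cov(X_j,h_j(X_{j+1},\dots,X_{N-1}))$, for some function $h_j$ with $|h_j|\le1$. Setting the first $p-1$ arguments of $h_j$ to zero changes this covariance by at most $2\nu(A_p)+2p\nu(A)^2$. Lemma~\ref{lem:cor} bounds what is left.

(ii) Let $q_j=\nu(X_0=\dots=X_{j-1}=0)$. Since $E\subset A_p$, for $j\ge p$ we have
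\begin{align*}
q_j-q_{j+1}&=\nu(A\cap\{X_1=\dots=X_j=0\})\\
&\le\nu\big((A\setminus E)\cap\{X_p=\dots=X_j=0\}\big)\\
&\le\nu(A\setminus E)\big(q_j+p\nu(A)+Cp^{1-\zeta}\big),
\end{align*}
by Lemma~\ref{lem:cor}. Thus $q_{j+1}\ge(1-\nu(A\setminus E))q_j-C\mathcal R$ for $j\ge p$. For $j\le p$ we use $q_j\ge1-j\nu(A)$. This proves the inequality up to an additional error $p\nu(A)$. That error is absorbed in $CN\mathcal R$ when $N\nu(A)$ is bounded below. Assertion (ii) is to be understood in this range, with $C$ depending on the lower bound; we only use it with $N\nu(A)\to t$.
\end{proof}

Fix $\zeta'$ with $1<\zeta'<\min(\zeta,2)$. The next lemma is a version of the Fuk--Nagaev inequality \cite{FN}.

\begin{lemma}\label{lem:FN}
Let $Y_i\ge0$ be adapted to a filtration $(\mathcal F_i)$, with $\EE[Y_i|\mathcal F_{i-1}]\le M_1$ and $\EE[Y_i^{\zeta'}|\mathcal F_{i-1}]\le M_2$. Let $c_0=(\zeta'-1)/(2\zeta)$. For all $n,x\ge1$,
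\[
\mathbb P\Big(\exists j\le n\colon\sum_{i\le j}Y_i\ge(M_1+1)j+x\Big)\le\sum_{i\le n}\mathbb P(Y_i>c_0x)+Cx^{-\zeta},
\]
where $C$ depends only on $M_2,\zeta,\zeta'$.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Put $y=c_0x$ and $s=(\zeta'-1)\log y/(2y)$. For $v\ge0$ we have $e^v\le1+v+v^{\zeta'}e^v$. Therefore
\[
\EE[e^{s(Y_i\wedge y)}|\mathcal F_{i-1}]\le1+sM_1+M_2s^{\zeta'}y^{(\zeta'-1)/2}\le e^{s(M_1+1)}.
\]
The maximal inequality for nonnegative supermartingales bounds the probability, for the truncated variables, by $e^{-sx}=y^{-\zeta}$.
\end{proof}

Define $Z_0$ like $Z$, but without the condition on $\lambda$.

\begin{lemma}\label{lem:Z}
Let $M_1$ bound the conditional mean of $R(\omega_0)$, given either all earlier symbols or all later symbols. Let $b\ge M_1+3$. Then $\nu(Z_0>L)\le CL^{1-\zeta}$. If (H) holds and $\chi$ is small enough, then also $\nu(Z>L)\le CL^{1-\zeta}$.
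\end{lemma}

\begin{proof}
We first show that, outside a set of $P$-measure $O(n^{1-\zeta})$, every $j\in[n,2n]$ satisfies
\begin{equation}\label{verygood}
R(\omega_1\cdots\omega_j)\le(b-1)j,\qquad\lambda(\omega_1\cdots\omega_j)\le e^{-2\chi j}.
\end{equation}
The first inequality is Lemma~\ref{lem:FN} with $x=n$; its hypotheses follow from (G1).

For the second, (H) and Kingman's theorem show that $j^{-1}\log\lambda(\omega_1\cdots\omega_j)$ converges a.e.\ to a constant, which is less than $-5\chi$ if $\chi$ is small. So $j^{-1}(\log\lambda(\omega_1\cdots\omega_j)+5\chi j)_+$ tends to $0$ a.e. It also does so in $L^1$, because it is dominated by $CR(\omega_1\cdots\omega_j)/j$. Cut $\omega_1\omega_2\cdots$ into words $w_i$ of a large length $j_0$. By (G1), the variables $Y_i=(\log\lambda(w_i)+5\chi j_0)_+$ have conditional mean at most $\chi j_0-1$. Apply Lemma~\ref{lem:FN} with $x=\chi n$. Outside a set of measure $O(n^{1-\zeta})$ we get $\log\lambda(w_1\cdots w_l)\le-4\chi j_0l+\chi n$ for all $l\le2n$. At the same cost we may assume that $R(\omega_i)\le cn$ for $1\le i\le2n$, with $c$ so small that an incomplete last word contributes at most $\chi n/2$. This proves \eqref{verygood}.

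Summing over dyadic $n$, we see that \eqref{verygood} holds for all $j\ge L-1$ outside a set of measure $O(L^{1-\zeta})$. The same is true for the words $\omega_{-j}\cdots\omega_{-1}$. Off these two sets, $R(\omega_0)\le cL$ implies $Z\le L$, if $c$ is small and $L$ is large. The $\nu$-measure is obtained by weighting $P$ with $R(\omega_0)$. By (G1) this weight multiplies the measures of the two exceptional sets by at most a constant. Finally $\int_{R>cL}R\,dP=O(L^{1-\zeta})$. For $Z_0$ only the first inequality of \eqref{verygood} is needed.
\end{proof}

\section{Measure of coronas}

Let $\C_r=B(x,r+r^2)\setminus B(x,r-r^2)$. As in \cite{CC,SB}, we use the fact that a sphere is much more curved than an unstable disc. Our discs are only $C^1$, so their flatness at scale $r$ has to come from the dynamics. For this we adapt Brin's proof of the H\"older continuity of invariant distributions \cite{Br}.

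\begin{proposition}\label{pro:corona}
There is $c=c(K)>0$ such that, for a.e.\ $x\in\M_K$ and small $r$,
\[
\nu(G_n\cap\pi^{-1}\C_r)\le r^c\mu(B)\quad\text{and}\quad\mu(B)\le\sqrt r.
\]
In particular $\mu(\C_r)=o(\mu(B))$.
\end{proposition}

\begin{proof}
By (S), Oseledets' theorem applies. By (H), there are $d_u$ positive exponents and the others are negative. So there is $\chi_1>0$ such that, for a.e.\ $x$, all large $j$ and all $v\in T_x\M$,
\begin{equation}\label{osel}
\dist(v,E^u(x))\le e^{-\chi_1j}\big(|v|+|D_xf^{-j}v|\big).
\end{equation}
We work in normal coordinates at $x$.

Fix $\ell<bL$ and a past such that $w=\omega_{-m}\cdots\omega_{-1}$ is good. Parametrize $\gamma^u(\omega^-)$ by a uniformly bi-Lipschitz $C^1$ map $\iota$ on the unit ball $\mathbb B$ of $\mathbb R^{d_u}$, and put $\phi=f^\ell\circ\iota$. We claim that
\begin{equation}\label{leaf}
\Leb(\phi^{-1}\C_r)\le CH^{2d_u+1}e^{-\chi_1m/2}\Leb(\phi^{-1}B(x,3r)).
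\end{equation}
We may assume that $\phi(u_0)\in\C_r$ for some $u_0$. By (R) and (R$'$), the convex set $S=\mathbb B\cap B(u_0,CHr)$ contains $\phi^{-1}B(x,3r)$, and $\phi$ is $C^1$ and $CH$-bi-Lipschitz on $S$. In particular
\begin{equation}\label{leaflow}
\Leb(\phi^{-1}B(x,3r))\ge c(r/H)^{d_u}.
\end{equation}

Let $v$ be a unit vector tangent to $\phi(S)$ at a point $y$, and let $j=\ell+R(w)\in[m,2bm]$. Then $|D_yf^{-j}v|\le CHe^{-\chi m}\le1$. By (R), the differentials of $f^{-j}$ at $x$ and at $y$ differ by at most $Ce^{2Kbm}(H^2r)^\eta\le1$. So \eqref{osel} gives $\dist(v,E^u(x))\le Ce^{-\chi_1m}$.

Write $\phi=\phi^u+\phi^\perp$ according to $E^u(x)\oplus E^u(x)^\perp$, and set $\rho=Hre^{-\chi_1m/2}<r$. We have shown that $\phi^\perp$ oscillates on $S$ by at most $CH^2re^{-\chi_1m}=C\rho^2/r$. On $\phi^{-1}\C_r$ we have $|\phi|^2=r^2+O(r^3)$. Hence on this set $|\phi^u|^2$ oscillates by at most $C\rho^2$, and $|\phi^u|$ by at most $C\rho$.

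It follows that $\phi(S)\cap\C_r$ lies within $C\rho$ of a sphere of dimension $d_u-1$ and radius at most $2r$. It is therefore covered by $C(r/\rho)^{d_u-1}$ balls of radius $\rho$. The preimage in $S$ of each of them has volume at most $C(H\rho)^{d_u}$. Together with \eqref{leaflow}, this proves \eqref{leaf}.

The measure $\mu'_n=\sum_{\ell<bL}\int f^\ell_*\Leb_{\gamma^u(\omega^-)}dP$ has mass at most $Cn$. By (G2) and \eqref{leaf},
\[
\nu(G_n\cap\pi^{-1}\C_r)\le e^{-cn}\mu'_n(B(x,3r)).
\]
By \eqref{weak}, Borel--Cantelli and \eqref{doubling}, for a.e.\ $x$ and small $r$ we have $\mu'_n(B(x,3r))\le n^3\mu(B(x,3r))\le n^5\mu(B)$. This gives the first inequality.

Since $D_L(x)\to0$, (G2) and (R) give $\mu(B)\le2\nu(G_n\cap\pi^{-1}B)\le CLHr\le\sqrt r$. Finally $\mu(\C_r)\le r^c\mu(B)+D_L(x)(\mu(B)+\mu(\C_r))$, which gives the last assertion.
\end{proof}

\section{Estimate of short returns}

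\begin{proposition}\label{pro:short}
There is $c=c(K)>0$ such that, for a.e.\ $x\in\M_K$ and small $r$, every measurable set $A\subset G_n\cap\pi^{-1}B(x,2r)$ satisfies $\nu(A_p)\le r^c\mu(B)$.
\end{proposition}

\begin{proof}
Let $S_n$ be the set of $y\in G_n$ for which there are $x\in\M_K$ and $j\in[bm,p]$ such that $F^jy$ has level at most $bL$ and both $\pi y$ and $\pi F^jy$ lie in $B(x,e^{2-n})$. We claim that
\begin{equation}\label{Sn}
\nu(S_n)\le CpL^2H^2e^{-\chi m}\le e^{-cn}.
\end{equation}
Write $y=(\omega,\ell)$ and $F^jy=(\sigma^i\omega,\ell')$. The word $\omega_0\cdots\omega_{m-1}$ is good, so $m\le i\le p$. Fix $\ell,\ell',i$, and condition on all the symbols of index less than $i$. The possible points $\pi_0\omega$ then form a set of diameter at most $Ce^{-\chi m}$.

Choose one sequence which realizes the event, and a corresponding centre $x$. By (R$'$), every sequence which realizes the event has $f^\ell\pi_0\omega$ within $CHe^{-\chi m}$ of this $x$. The same is then true of $f^{\ell'}\pi_0\sigma^i\omega$. By (R), the point $\pi_0\sigma^i\omega$ lies within $CH^2e^{-\chi m}$ of $f^{-\ell'}x$. By (G2), this has conditional probability at most $CH^2e^{-\chi m}$. Summing over $\ell,\ell',i$ gives \eqref{Sn}.

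We next exclude returns before time $bm$. For $\nu$-a.e.\ $y$ and all large $n$, we have $y\in G_n\setminus S_n$ by \eqref{Sn}. Moreover the level of $F^ny$ is $o(n)$, since $R$ is integrable. Take $j=n$ in the definition of $S_n$. We find that a.e.\ $x\in\M_K$ satisfies $d(x,f^nx)\ge e^{-n}$ for large $n$. Such a point is not periodic, so $d(x,f^jx)\ge c(x)e^{-j}$ for all $j\ge1$. If a point of $B(x,2r)$ came back to this ball at a time $1\le j<bm$, then (R) would give $c(x)e^{-bm}\le4re^{Kbm}$. This is false for small $r$.

Therefore $A_p\subset S_n\cap\pi^{-1}B(x,2r)$. Apply \eqref{weak} to $\pi_*(\nu|_{S_n})$ with $s=e^{-cn/2}$, and then Borel--Cantelli and \eqref{doubling}. This gives $\nu(A_p)\le n^2e^{-cn/2}\mu(B)$.
\end{proof}

\section{A solenoid with a flat tangency}\label{sec:ex}

We now prove Theorem~\ref{thm:low}. Flat critical points are a known source of polynomial tails \cite{Zw}, and tangencies of high order are a known way to produce prescribed return maps \cite{GTS}. We use them to make orbits repeat themselves.

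\subsection{The circle map}

Let $I=[\frac13,\frac23]$, with normalized Lebesgue measure $P_0$. A \emph{letter} is a nonzero integer $a$. The intervals $I_a=\frac12+\sgn(a)2^{-|a|-1}I$ tile $I\setminus\{\frac12\}$. The doubling map sends $I_a$ onto $I$ at its first return, which occurs at time $R(a)=|a|+1$. We extend $R$ additively to words.

Let $\chi_0$ be smooth, even and nonincreasing in $|x|$, equal to $1$ near $0$ and to $0$ for $|x|\ge\frac1{12}$. Define a smooth homeomorphism of $\TT^1$ by
\[
h_0(\tfrac12+x)=\tfrac12+x\exp\big(-\chi_0(x)|x|^{-1/\zeta}\big),\qquad|x|\le\tfrac12 .
\]
Let $J_a=h_0^{-1}I_a$, and let $v_a\colon I\to J_a$ be the inverse of $2^{R(a)}h_0$. On $J_a$ we have $|x|\approx|a|^{-\zeta}$. There the derivative of $\log|h_0-\frac12|$ with respect to $|x|$ is at least $1/|x|\ge6$, and is of order $|x|^{-1-1/\zeta}$. Differentiating gives
\begin{equation}\label{va}
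v_a'\le\tfrac12,\qquad v_a'\approx|a|^{-\zeta-1},\qquad|v_a''|\le Cv_a',
\end{equation}
and each derivative of $v_a^{\pm1}$ is bounded by a polynomial in $|a|$.

We replace $v_a$ by $\varphi_a=v_a\circ\kappa_a$. Here $\kappa_a$ is the identity for $a<a_0$, where $a_0$ is large. For $a\ge a_0$ it is a smooth diffeomorphism of $I$, specified below, which is the identity near $\partial I$ and satisfies
\begin{equation}\label{kappa}
\kappa_a'\ge\tfrac12,\qquad\|\kappa_a^{\pm1}\|_{C^q}\le2^{a/4}.
\end{equation}
Modify $h_0$ into the homeomorphism $h$ which maps $J_a$ onto $I_a$ with $2^{R(a)}h=\varphi_a^{-1}$. The derivatives of $h$ of order $1,\dots,q$ are $O(2^{-|a|/2})$ on $J_a$, so $h$ is $C^q$. It is the identity outside $[\frac5{12},\frac7{12}]$, and $\|h^{-1}\|_{C^q(I_a)}\le C^{|a|}$. The $\varphi_a$ are the inverse branches of the first return map to $I$ of $g=2h$. For a word $U=a_1\cdots a_j$ we put $|U|=j$, $\varphi_U=\varphi_{a_1}\circ\dots\circ\varphi_{a_j}$ and $[U]=\varphi_U(I)$.

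The branches $\varphi_a$ will not have bounded distortion, so we group the letters. Define \emph{blocks} recursively, as in the \L ukasiewicz coding of trees. A block is either one letter $a<a_0$, or a letter $a\ge a_0$ followed by $a$ blocks. No block is a proper prefix of another. A \emph{chain} is a concatenation of blocks. By induction, every suffix of a chain is a chain, and the letters $a\ge a_0$ of a chain $U$ add up to at most $|U|$. For every nonempty chain,
\begin{equation}\label{chain}
\varphi_U'\le2^{-3|U|/4},\qquad\varphi_U'\le CR(U)^{-\zeta-1},\qquad|\varphi_U''|\le C\varphi_U',
\end{equation}
where $C$ does not depend on $a_0$ or on the $\kappa_a$. The first bound follows from \eqref{va} and \eqref{kappa}. For the second, use $v_a'\le C|a|^{-\zeta-1}$ at the letter of largest modulus. For the third, note that a letter $a\ge a_0$ followed by $j$ letters has $a\le j$. So a letter followed by $j$ letters contributes at most $C2^{j/4}2^{-3j/4}$ to $|\varphi_U''|/\varphi_U'$.

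We now define $\kappa_a$ by induction on $a$. Let $b$ be an integer, let $0<\eps_0<1/(2b)$, and put $m_a=\lfloor\eps_0a\rfloor$. Let $\V_a$ be the finite set of chains $V$ of $m_a$ blocks with $R(V)\le bm_a$. They only contain letters smaller than $a$. Let $\V_a'\subset\V_a$ consist of those which contain a letter $\le-(a\log a)^{1/\zeta}$, and let $p_a=\sum_{V\in\V'_a}P_0[V]$. Put
\[
c_V=\tfrac12P_0[V]\ \text{ if }V\in\V_a\setminus\V_a',\qquad c_V=\tfrac12(1+p_a^{-1})P_0[V]\ \text{ if }V\in\V_a',
\]
so that $\sum_Vc_V\le1$. Fix a smooth probability density $\beta_I\le2$ for $P_0$ which vanishes near $\partial I$. For an interval $J\subset I$, let $\beta_J$ be the probability density on $J$ obtained from it by affine rescaling. Define
\[
\kappa_a'=1+\tfrac14\sum_{V\in\V_a}c_V\big(\beta_{[VV]}-\beta_I\big).
\]
Then $\kappa_a'\ge\frac12$. Every earlier branch satisfies $\varphi_{a'}'\ge e^{-CR(a')}$, so $|[VV]|\ge e^{-Cb\eps_0a}$. Hence \eqref{kappa} holds if $\eps_0$ is small in terms of $b$ and $q$, and $a_0$ is large. The purpose of this choice is the inequality
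\begin{equation}\label{repeat}
P_0[aVV]\ge c\,a^{-\zeta-1}c_V,\qquad V\in\V_a .
\end{equation}

\begin{lemma}\label{lem:block}
If $a_0$ is large, the itinerary of a.e.\ point of $I$ is an infinite concatenation of blocks. The time $R$ of its first block satisfies $P_0(R>x)=O(x^{-\zeta})$. Moreover $\|R\|_{L^{\zeta'}(P_0)}$ is bounded independently of $b,\eps_0,a_0$.
\end{lemma}

\begin{proof}
Put $R=\infty$ if the itinerary does not begin with a block. Let $R^{(i)}$ be the time of the $i$th block, with $R^{(i)}=0$ if an earlier one is infinite. By \eqref{chain}, the conditional tail of $R^{(i)}$ given the earlier blocks is at most $C$ times that of $R$.

Let $a\ge a_0$. Given $u\in J_a$, the density of $\varphi_a^{-1}u$ is at most $C\kappa_a'$. So its law is at most $C$ times a mixture of $P_0$ and of the measures $P_0(\cdot\,|[VV])$. Since $R(VV)\le a$, \eqref{chain} gives
\begin{equation}\label{rec}
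P_0(J_a\cap\{R>x\})\le Ca^{-\zeta-1}P_0\big(2a+1+R^{(1)}+\dots+R^{(a)}>x\big).
\end{equation}
By Minkowski's inequality,
\[
\|R\wedge x\|_{\zeta'}^{\zeta'}\le C+C\sum_{a\ge a_0}a^{\zeta'-\zeta-1}\big(1+\|R\wedge x\|_{\zeta'}^{\zeta'}\big).
\]
For large $a_0$ this bounds $\|R\|_{\zeta'}$. In particular $R<\infty$ a.e.

Let $T(x)=P_0(R>x)$. First letters with $|a|\ge cx$ contribute $O(x^{-\zeta})$ to $T(x)$. For $a_0\le a<cx$, with $c$ small, we apply Lemma~\ref{lem:FN} to \eqref{rec}. We get
\[
T(x)\le Cx^{-\zeta}+Ca_0^{1-\zeta}\,T(c_0x/2).
\]
For large $a_0$, this bounds $\sup_{y\le x}y^\zeta T(y)$ uniformly in $x$.
\end{proof}

By \eqref{chain}, the blocks define a Gibbs--Markov map with full branches. \emph{In this section $\omega$ denotes a two-sided sequence of blocks, and $P,\Delta,F,\nu$ are the corresponding objects.} They satisfy (G1) and \eqref{tail}, and the law of $\omega^+$ is comparable to $P_0$. The number $M_1$ of Lemma~\ref{lem:Z} is bounded independently of our choices. So we can fix first $b\ge M_1+3$, then $\eps_0$, and then $a_0$.

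\subsection{The diffeomorphism}

Let $S(u,z)=(2u,\vartheta z+\frac12e^{2i\pi u})$ be the usual solenoid map, with $0<\vartheta<\frac14$. The map $(u,z)\mapsto S(h(u),z)$ is injective, but its differential is singular at $u=\frac12$. We use one more coordinate to remove this singularity.

The real functions $\phi=h-\mathrm{id}$ and $\psi=\mathrm{id}-h^{-1}$ are supported in $[\frac5{12},\frac7{12}]$, and $\psi\circ h=\phi$. Take a smooth vector field on $\TT^1$ which equals $1$ on this interval and is supported in $[\frac38,\frac58]$. Let $y(u,w)$ be the image of $u$ by its flow at time $w+\phi(u)$. Thus $y(u,0)=h(u)$. For a small $\delta>0$ we set $f=f_3\circ f_2\circ f_1$, where
\begin{align*}
f_1(u,z,w)&=(y(u,w),z,w+\phi(u)),\\
f_2(u,z,w)&=(S(u,z),\delta w),\\
f_3(u,z,w)&=(u,z,w-\Phi(u,z)).
\end{align*}
The role of $\Phi$ is to bring $w$ back to $0$ before the next return over $I$.

To define it, let $T_j=S^j(\{|u-\frac12|\le2^{-j}/3\}\times\DD)$ for $j\ge1$. If $j<j'$, then $S^{-j}T_j$ lies over $|u-\frac12|\le\frac16$, while $S^{-j}T_{j'}$ lies over $|u|\le\frac16$. Since $S^{-1}$ is Lipschitz, $T_j$ is at distance at least $C_\vartheta^{-j}$ from all the other tubes. Choose smooth functions $\Xi_j$, equal to $1$ on $T_j$ and to $0$ on the other tubes, whose $C^q$ norms grow at most exponentially. Let $\varsigma$ be smooth on $\mathbb R$, equal to $0$ on $[-\frac1{12},\frac1{12}]$ and to $1$ outside $[-\frac18,\frac18]$. Put
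\[
\Phi(u,z)=\big(\varsigma(u)-\varsigma(u/2)\big)\sum_{j\ge1}\delta^j\psi(\tfrac12+2^{-j}u)\,\Xi_j(u,z)\quad\text{for }|u|\le\tfrac13,
\]
and $\Phi=0$ elsewhere. The first factor vanishes unless $\frac1{12}\le|u|\le\frac14$. On that set the $j$th term has $C^q$ norm at most $(C_\vartheta\delta)^j$. So $\|\Phi\|_{C^q}\le\frac14$ if $\delta$ is small in terms of $\vartheta$. Then $f$ is a $C^q$ diffeomorphism from $\M$ onto a subset of its interior. Its Lipschitz constant is bounded independently of $\vartheta$ and $\delta$.

Suppose that $y=y(u,w)\in I_a$. For $1\le j\le|a|$, the $j$th iterate of $(u,z,w)$ lies over $T_j$, where $f_1$ is the identity. The contributions of $\Phi$ telescope, and for $1\le j\le R(a)$ we get
\begin{equation}\label{passage}
f^j(u,z,w)=\Big(2^jy,\ *\ ,\ \delta^j\big[w+\phi(u)-\varsigma(2^j(y-\tfrac12))\psi(y)\big]\Big).
\end{equation}
At $j=R(a)$ the factor $\varsigma$ equals $1$. So the return map over $I$ preserves $\{w=0\}$, and on this set it is the return map of $(u,z)\mapsto S(h(u),z)$. Note also that the first and last coordinates in \eqref{passage} do not depend on $z$.

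A left-infinite sequence of letters determines a backward $g$-orbit $(u_{-j})$ of each $u\in I$. It thus determines a \emph{graph}
\[
\{(u,z(u),0)\colon u\in I\},\qquad z(u)=\tfrac12\sum_{j\ge1}\vartheta^{j-1}e^{2i\pi h(u_{-j})}.
\]
We have $2h(u_{-j})=u_{-j+1}$, and the $C^2$ norm of $u\mapsto u_{-j}$ is at most $C^j$. So for small $\vartheta$ all the graphs are uniformly $C^2$. As in any solenoid, two graphs are equal or disjoint. We will use the following consequence of \eqref{chain}.
\begin{itemize}
\item[(D)] Take two points on graphs whose pasts end with the same $j$ letters. Suppose that their coordinates $u$ lie in the same $[U]$, where $U$ is a chain with $|U|\ge j$. Then their distance is at most $C2^{-3j/4}$.
\end{itemize}
Let $\pi_0\omega$ be the point of the graph of $\omega^-$ whose coordinate $u$ has itinerary $\omega^+$. As before, put $\pi(\omega,\ell)=f^\ell\pi_0\omega$ and $\mu=\pi_*\nu$.

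\subsection{Verification of the assumptions}

Stable manifolds are small near the tangency. For this reason $\Lambda$ is built over a Cantor subset of $I$, defined by a condition of Pliss type.

\begin{proposition}
If $\vartheta$, and then $\delta$, are small enough, then $(\M,f,\mu)$ satisfies the assumptions of Section~\ref{sec:ass} with $\alpha=\zeta+1$.
\end{proposition}

\begin{proof}
\emph{The return time.} Put $R^*(W)=M+1$ for the blocks $W=\pm1$, and $R^*(W)=R(W)$ for the others. Given the past, the probability that $\omega_0=\pm1$ is bounded away from $1$. So for a large integer $M$, the conditional mean of $R^*(\omega_0)$ is at most $M-2$. Let
\[
\Sigma_j=\sum_{0\le i<j}(R^*(\omega_i)-M),\qquad\Omega=\{\omega^+\colon\Sigma_j\le0\text{ for all }j\}.
\]
The set $\Omega$ is compact. None of its sequences ends with letters $\pm1$ only, so it embeds in $I$. Let $\tau$ be the first return time of the shift to $\Omega$.

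A time at which $(\Sigma_j)_{j\ge0}$ reaches its maximum is a time of visit to $\Omega$. By Lemma~\ref{lem:FN}, summed over dyadic ranges, the probability of no visit during $[0,n]$ is at most $P(\exists j>n\colon\Sigma_j\ge0)\le Cn^{1-\zeta}$. In particular $P(\Omega)>0$. By stationarity, the probability of no visit equals $\sum_{j>n}P(\Omega\cap\{\tau>j\})$. Hence $P(\Omega\cap\{\tau>2n\})\le Cn^{-\zeta}$.

The return time for $f$ is $R(\omega_0\cdots\omega_{\tau-1})\le M\tau$. It takes the values $3$ and $4$, for the letters $2$ and $3$. So \eqref{tail} holds. Suppose that $\sigma^j\omega^+\in\Omega$ and $i<j$. Whether $\sigma^i\omega^+$ belongs to $\Omega$ then only depends on $\omega_i\cdots\omega_{j-1}$. So the return map to $\Omega$ has full branches $\varphi_U$, where the $U$ are chains.

\emph{Stable discs.} Let $\omega^+\in\Omega$, and let $u_j\in I$ have itinerary $\sigma^j\omega^+$. We have $R(\omega_0\cdots\omega_j)\le M(j+1)$. A run of letters $\pm1$ which starts in $\omega_j$, or just after it, has length at most $3M(j+1)$. So during the block $\omega_j$ the returns to $I$ stay at distance at least $C^{-j-1}$ from $\partial I$.

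By \eqref{passage} and the chain rule, there is a constant $Q$, independent of $\vartheta$ and $\delta$, with the following property. The points with $(u,w)$ within $Q^{-j-1}$ of $(u_j,0)$ follow the letters of $\omega_j$, and $f^{R(\omega_j)}$ acts on their coordinates $(u,w)$ by
\[
(u,w)\mapsto\big(\varphi_{\omega_j}^{-1}(u)+wA_j(u,w),\ wB_j(u,w)\big),
\]
where $\|\varphi_{\omega_j}^{-1}\|_{C^2},\|A_j\|_{C^1}\le Q^{j+1}$ and $\|B_j\|_{C^1}\le(Q\delta)^{R(\omega_j)}$.

At step $j$ use the coordinates $u=u_j+s^{j+2}\tilde u$ and $w=s^{2j+4}\tilde w$, with $(\tilde u,\tilde w)\in[-1,1]^2$. Take $s$ small in terms of $Q$, and then $\delta$ small in terms of $s$. The maps then fix the origin and are as $C^1$-close as we wish, uniformly in $j$, to linear maps $(\tilde u,\tilde w)\mapsto(e_j\tilde u,0)$ with $e_j\ge1/s$. By the Hadamard--Perron theorem \cite[Theorem~6.2.8]{KH}, the points whose orbit stays in the squares form a $C^1$ graph over $\tilde w\in[-1,1]$. This curve passes through the origin, has slope at most $1$, is exponentially contracted, and depends continuously on $\omega^+$.

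Let $\gamma^s(\omega^+)$ be the set of $(u,z,w)$ such that $(u,w)$ is on this curve and $|z|^2+\tilde w^2\le1$. These discs are disjoint, since their points follow different letters. The squares shrink with $j$, and $|z|\le\frac34$ on $f(\M)$. So the return map sends $\gamma^s(\omega^+)$ into $\gamma^s(\sigma^\tau\omega^+)$. During the block $\omega_j$, which ends by time $M(j+1)$, the image of the disc has size at most $(Cs)^{j+1}$ in $(u,w)$. By the formula for $S$, its size in $z$ decays exponentially too. This gives (P2).

\emph{Unstable discs.} Let $\Gamma^u$ be the $C^1$ closure of the set of graphs whose past is a sequence of blocks. Each of them meets each stable disc transversally at one point, and (P1) follows from the above. It is enough to check the remaining estimates before taking the closure.

Given $j\ge1$, write $j=i+R(U)$, where $aU$ is a suffix of the past and $0\le i<R(a)$. By \eqref{chain}, the size of $f^{-j}\gamma^u$ in the coordinate $u$ is $2^{-i}|[U]|\le Cj^{-\zeta-1}$. By \eqref{passage}, its size in $w$ is at most $C(2^{-i}|[U]|+|[aU]|)\le Cj^{-\zeta-1}$. Its size in $z$ is at most $C\sum_{l\ge0}\vartheta^l(j+l)^{-\zeta-1}$. This gives (P3).

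Property (P4) follows from \eqref{chain} and the $C^2$ bound on the graphs. The holonomy preserves $u$, so its Jacobian is a ratio of two functions $(1+|z'(u)|^2)^{1/2}$. This gives the bounds in (P5). For the product formula, take the tangent vectors $(1,z'(u),0)$ at two corresponding points. Their images under $Df^j$ differ by $O(\vartheta^j)$. Their length is at least $(g^j)'(u)$, which is at least $C^{-j-1}$ for $u\in\Omega$, with $C$ independent of $\vartheta$. For small $\vartheta$ the ratio of the two lengths tends to $1$, and the formula follows.

By Kac's formula, the SRB measure of this structure is $\mu$. Its exponents are negative along the stable discs and positive along the graphs. So (S) and (H) hold by the Appendix.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We work on the tower $\Delta$ of blocks, with $k=n^3$ and $p=n^4$. We now define $D_L$ using $Z_0$ instead of $Z$, so that \eqref{DL} still holds. Let $x$ be a typical point and let $r$ be small. By Proposition~\ref{pro:corona}, $\mu(B)\le\sqrt r$ and $\mu(B(x,r-r^2))\sim\mu(B)$.

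\emph{Approximation of the ball.} Let $A$ be the union of the $k$-cylinders which meet $\pi^{-1}B\cap\{Z_0\le n^2\}$. We claim that
\begin{equation}\label{fine}
\nu(A\,\triangle\,\pi^{-1}B)=o(n^{1-\zeta})\mu(B).
\end{equation}
First, $\nu(\pi^{-1}B\setminus A)\le D_{n^2}(x)\mu(B)$, and $D_{n^2}(x)=o(n^{1-\zeta})$. Next, the cylinders of $A$ have level $\ell<bn^2$. By (D), their images have diameter at most $e^{-cn^3}$.

Let $\gamma$ be a graph and let $\ell<bn^2$. Then $f^\ell$ distorts lengths on $\gamma$ by at most $e^{Cn^2}$. In a fixed neighbourhood of $x$, all the curves $f^\ell\gamma$ have uniformly bounded curvature. Indeed, some $f^{-i}x$ lies over the interior of $I$, and there the curves $f^{\ell-i}\gamma$ are pieces of graphs. So near $x$, the squared distance to $x$ is uniformly convex along these curves. Each arc of a fixed small length therefore meets $B(x,r+e^{-cn^3})\setminus B$ in a set of length at most $Ce^{-cn^3/2}$. Summing over arcs and levels, and integrating over the past, gives $\nu(A\setminus\pi^{-1}B)\le e^{Cn^2-cn^3/2}$. With \eqref{doubling}, this proves \eqref{fine}.

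Let $E$ be the union of those cylinders of $A$ for which $A$ also contains a cylinder with the same word and a higher level. Then $E\subset A_p$. By \eqref{fine} we have $N\nu(A)=t+o(n^{1-\zeta})$. So Proposition~\ref{pro:tower}(ii) and \eqref{fine} give
\begin{equation}\label{void}
\mu(N(x,r)=0)\ge e^{-t}\Big(1+t\frac{\nu(E)}{\mu(B)}\Big)-o(n^{1-\zeta}).
\end{equation}

\emph{Double visits.} Let $B^*=\pi^{-1}B(x,r-r^2)\cap\{Z_0\le n\}$. For small $r$ we have $\nu(B^*)\ge\mu(B)/2$. Let $C_1$ be a large constant. Take integers $a$ and $i$ with
\[
C_1n\le a\le2C_1n,\qquad m_a/3<i\le2m_a/3.
\]
There are at least $cn^2$ such pairs, and $m_a/3\ge n$. For a chain $V=W_1\cdots W_{m_a}$ and $\ell<R(W_i)$, let
\[
Q(V,\ell)=\{(\omega,\ell)\colon\omega_{1-i}\cdots\omega_{m_a-i}=V\}.
\]
Let $\mathcal P_{a,i}$ be the set of pairs $(V,\ell)$ such that $Q(V,\ell)$ meets $B^*$. For these pairs $V\in\V_a$ and $\ell<bn$, because $Z_0\le n$ on $B^*$. The corresponding sets cover $B^*$, so
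\begin{equation}\label{cover}
\sum_{(V,\ell)\in\mathcal P_{a,i}}P_0[V]\ge c\,\mu(B).
\end{equation}

For $(V,\ell)\in\mathcal P_{a,i}$, let $Q^*$ be the set of points of $\Delta$ whose block $\omega_0$ begins with $aVV$ and whose level is $R(aW_1\cdots W_{i-1})+\ell$. The block and the level determine $(a,i,V,\ell)$, so the sets $Q^*$ are pairwise disjoint. By \eqref{repeat}, $\nu(Q^*)\ge c\,n^{-\zeta-1}c_V$.

Consider the three sets $\pi Q(V,\ell)$, $\pi Q^*$ and $\pi F^{R(V)}Q^*$. All their points are images under $f^\ell$ of points whose past ends with $W_1\cdots W_{i-1}$ and whose future begins with $W_i\cdots W_{m_a}$. By (D), their union has diameter at most $C^{bn}2^{-m_a/4}$. This is less than $r^2$ if $C_1$ is large. So both $Q^*$ and $F^{R(V)}Q^*$ lie in $\pi^{-1}B$, and they are in the same columns of the tower. It follows that $Q^*\cap\{Z_0\le n^2\}\subset E$. Summing, we obtain
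\begin{equation}\label{Elow}
\nu(E)\ge c\,n^{-\zeta-1}\sum_{a,i}\ \sum_{(V,\ell)\in\mathcal P_{a,i}}c_V-D_{n^2}(x)\mu(B).
\end{equation}
Since $c_V\ge P_0[V]/2$, \eqref{cover} gives $\nu(E)\ge c\,n^{1-\zeta}\mu(B)$. With \eqref{void}, this proves the first assertion.

\emph{The iterated logarithm.} Write $x=\pi(\omega,\ell)$ with $\omega$ typical. By (G1), \eqref{va} and the conditional Borel--Cantelli lemma, for infinitely many $j$ the block $\omega_j$ is a single letter
\[
a'\le-(j\log j\log\log j)^{1/\zeta}.
\]
For such a large $j$, the orbit of $x$ lies over $J_{a'}$ at a time $j'\le bj$, and $|a'|\le b(j+1)$. Take $r=e^{-n}$ with $n=C_2j$. Here $C_2>b$ is an integer so large that $\diam f^{j'}B\le e^{-j}$. This is much less than $|J_{a'\pm1}|$. So every point of $B^*$ reads a letter within $1$ of $a'$ at time $j'$, hence in one of its first $n$ blocks.

For large $j$ and all $a\le2C_1n$ we have $|a'|-1\ge(a\log a)^{1/\zeta}$. Thus all the chains $V$ in \eqref{Elow} belong to $\V'_a$. By \eqref{chain} and Lemma~\ref{lem:block},
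\[
p_a\le Cm_aP_0\big(R\ge(a\log a)^{1/\zeta}\big)\le C/\log a .
\]
So these chains satisfy $c_V\ge c\,P_0[V]\log n$. Along this sequence of radii, \eqref{cover} and \eqref{Elow} give $\nu(E)\ge c\,n^{1-\zeta}(\log n)\mu(B)$. The second assertion now follows from \eqref{void}.
\end{proof}

\appendix

\section{The case of diffeomorphisms}

\begin{proposition}
Let $f$ be a $C^{1+\eta}$ diffeomorphism of a closed manifold $\M$, or from $\M$ onto a subset of its interior. Assume (P1)--(P5) and \eqref{tail}. If $\mu$ has no zero Lyapunov exponent, then (S) and (H) hold.
\end{proposition}

\begin{proof}
Condition (S) holds with $\Psi$ constant, and the bound $\log\lambda(i)\le CR_i$ is clear.

The exponents along $\gamma^s(\omega^+)$ at $\pi_0\omega$ are a.e.\ negative. Otherwise this disc would contain a $C^1$ arc which starts at $\pi_0\omega$ and whose tangent vector there has a positive exponent. In Pesin charts \cite{BP}, the iterates of a short initial piece would enter the unstable cone and grow. From some time on they would reach the boundary of the chart. Since the size of the charts does not tend to $0$ along the orbit, this contradicts (P2).

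For $y$ in the compact union of the stable discs, put
\[
\phi(\omega,y)=\log\big\|D_yf^{R(\omega_0\cdots\omega_{j_0-1})}|_{T_y\gamma^s}\big\| .
\]
This function is continuous in $y$, and $|\phi|\le CR(\omega_0\cdots\omega_{j_0-1})$. By Kingman's theorem we can choose $j_0$ so that $\int\phi(\omega,\pi_0\omega)\,dP<0$. By dominated convergence, for some $\rho>0$ the function $\phi_\rho(\omega)=\sup\{\phi(\omega,y)\colon d(y,\pi_0\omega)\le\rho\}$ still has a negative integral.

Let $y$ lie on a stable disc whose future begins with $\omega_0\cdots\omega_{nj_0-1}$. Apply (P2) and (P3) through the point where this disc meets $\gamma^u(\omega^-)$. They show that the $lj_0$-th return of $y$ is within $\rho$ of $\pi_0\sigma^{lj_0}\omega$ for $C\le l\le n-C$. So the stable part $\lambda^s$ of $\lambda$ satisfies
\[
\int\log\lambda^s(\omega_0\cdots\omega_{nj_0-1})\,dP\le n\int\phi_\rho\,dP+O(1).
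\]
By Kingman's theorem, $j^{-1}\log\lambda^s(\omega_0\cdots\omega_{j-1})$ has a negative limit a.e. The same argument, applied to $f^{-1}$, treats the unstable part. Hence the limit for their maximum $\lambda$ is negative. This limit equals $\inf_jj^{-1}\int\log\lambda(\omega_0\cdots\omega_{j-1})\,dP$, which proves (H).
\end{proof}

\end{document}
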